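\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{obs}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\IMP}{\mathrm{IMP}}
\newcommand{\B}{\mathrm B}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\cl}{cl}

\begin{document}
\title{\large\bf SCREENING WITHOUT EXPECTED UTILITY:\\ THE EXACT FRONTIER}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize what dynamic mechanisms can implement when a sophisticated agent does not maximize expected utility. Rivera Mora and Strack showed that a type with concave utility can secure the average of its values for the outcomes assigned to any other type. We prove that, up to closure, these are the only incentive constraints in two settings. The first has no transfers and admits any finite collection of maxmin, variational, Choquet, and $\alpha$-maxmin types. The second has quasi-linear transfers and admits arbitrary Lipschitz utilities over lotteries. Within these classes, types whose utility is not concave impose no constraint. Applications determine the information rents of constraint preferences, show that no fixed number of rounds suffices, and extend the first characterization to several agents.
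\end{abstract}

\section{Introduction}

Under expected utility (EU), the revelation principle reduces mechanism design to a list of inequalities: each type must prefer its own lottery to the lottery of every other type. \citet{rs25} show that this reduction fails as soon as one type departs from EU. A designer can then reveal her randomization in stages, let the agent choose along the way, and reach allocations that no static menu delivers. They also find a limit to this power. If type $\theta$ has a concave utility $V_\theta$, then any implementable profile of lotteries $(\lambda^\vartheta)_\vartheta$ satisfies
\begin{equation}\label{eq:intro}
V_\theta(\lambda^\theta)\ \ge\ \sum_x\lambda^\vartheta(x)V_\theta(\delta_x)\qquad\text{for every type }\vartheta .
\end{equation}
\citet{mud26} studies this bound for constraint preferences, which are maxmin preferences over a ball of beliefs. The gap between the static imitation value $V_\theta(\lambda^\vartheta)$ and the right side of \eqref{eq:intro} is called the \emph{screening wedge} there. Using an example of Rivera Mora and Strack, that paper shows that the designer captures the whole wedge in an environment with two states, three acts, and two types, one of them EU. This leaves the basic question open: which inequalities replace incentive compatibility in general?

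Our first result answers this question without transfers. Theorem \ref{thm:main} covers every preference that is homogeneous in mixtures with a common worst outcome, a class that contains all maxmin, Choquet, and $\alpha$-maxmin preferences. It also covers variational preferences. Types may differ in tastes, beliefs, and attitudes toward ambiguity, and the numbers of types and outcomes are arbitrary. The closure of the implementable set consists exactly of the allocations that satisfy \eqref{eq:intro} for the concave types. The other types in these classes impose no constraint at all. Every full-support allocation that satisfies the inequalities strictly is implemented exactly, by a finite mechanism in which each type has a unique optimal choice at each node.

Our second result drops the restrictions on functional form when the designer has money. With quasi-linear transfers, Theorem \ref{thm:money} gives the same characterization for arbitrary Lipschitz utilities over lotteries. Concavity is thus the exact dividing line between types that constrain the designer and types that do not. One consequence is a counterpart of the cyclical monotonicity theorem of \citet{rochet87} that does not assume EU.

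The obstacle in both results is that an offer aimed at one type can attract the others. The designer could hold an imitator to the bound \eqref{eq:intro} by revealing the outcome and then offering its certainty equivalent, but the intended recipient might accept that offer too. We first show that every non-EU type can be left with a lottery that is slightly dominated by everyone else's. From then on, all offers to that type can be dominated lotteries, which the intended recipient declines. Resolving the randomization in small steps turns this slight advantage into the whole wedge. An induction on sets of types does so for all imitators at once.

We develop the results in three directions. For entropy constraint preferences on a fine state space, an imitator ends up evaluating the designer's objective lottery as though that lottery were itself misspecified. In an example with two states, the implementable set is not closed, and approaching its boundary takes arbitrarily many rounds. With several agents and independent types, the inequalities of Theorem \ref{thm:main} apply to interim allocations.

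\medskip\noindent\textit{--- Related literature}: The model and the bound \eqref{eq:intro} are due to \citet{rs25}. They also prove full-extraction results for types that are \emph{uniformly not quasi-concave}, and they treat settings with several agents.\footnote{We refer to their bound and example as stated in \citet[Section 6.3]{mud26}, and to their mixture condition as stated in \citet{zz26}. No proof below relies on their results.} Our contribution is the converse of their bound, together with a much weaker, local condition under which a type's constraints disappear.

\citet{azz26} and \citet{zz26} obtain approximately full surplus extraction from a buyer of one object, under constant risk aversion and first-order risk aversion, respectively. They allow a continuum of values, exit at every stage, and general attitudes toward the timing of risk, so our results do not subsume theirs. We instead allow any finite outcome set and identify the rents that survive. \citet{bd09} extract surplus dynamically from bidders who face ambiguity about one another, while \citet{br14} and \citet{dkm17} let the designer create ambiguity. Our mechanisms use only objective randomization.

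The proofs draw on three older ideas: local utility functions \citep{machina82}, the existence and comparison of concave representations \citep{debreu76,kannai77}, and the loss of value caused by gradual resolution of risk \citep{dillenberger10}.

\medskip\noindent\textit{--- Outline}. Section \ref{sec:framework} sets up the model. Sections \ref{sec:main} and \ref{sec:money} treat implementation without and with transfers. Section \ref{sec:app} contains the applications, and Section \ref{sec:conclusion} discusses the limits of the results. Appendix \ref{app:proofs} collects the proofs.

\section{Framework}\label{sec:framework}

Let $X$ be a finite set of outcomes, $\Delta$ the set of lotteries on $X$, and $\Delta^\circ$ the set of full-support lotteries. An agent has a private type in a finite set $\Theta$, with $|\Theta|\ge2$. Type $\theta$ ranks lotteries by a continuous function $V_\theta:\Delta\to\R$. The type is \emph{EU} if this ranking has an affine representation.

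A \emph{mechanism} is a finite tree. Terminal nodes are labeled by outcomes. Every other node is either a chance node, whose successors have given positive probabilities, or a decision node of the agent, who observes the history. A \emph{plan} picks one successor at each decision node. It is \emph{consistent} for $\theta$ if each pick maximizes $V_\theta$ of the continuation lottery, given the picks at later nodes.

\begin{definition}[Implementation]
An \emph{allocation} $\lambda=(\lambda^\theta)_{\theta\in\Theta}\in\Delta^\Theta$ is \emph{implementable} if, in some mechanism, each type $\theta$ has a consistent plan that yields $\lambda^\theta$. It is \emph{strictly implementable} if, in addition, each type's optimal pick is unique at every decision node. These sets of allocations are denoted $\IMP$ and $\IMP^s$. Elements of $\cl\IMP$ are \emph{virtually implementable}.
\end{definition}

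The designer can randomize over mechanisms, so $\IMP$ and $\IMP^s$ are convex. Both contain the constant allocation $\bar b=(b,\dots,b)$ for every $b\in\Delta$. We use the bound of \citet{rs25} in the following form.

\begin{lemma}[Concavity bound]\label{lem:bound}
Let $U:\Delta\to\R$ be concave and a nondecreasing function of $V_\theta$. Then $U(\lambda^\theta)\ge\sum_{x\in X}\lambda^\vartheta(x)U(\delta_x)$ for all $\lambda\in\IMP$ and $\vartheta\in\Theta$.
\end{lemma}

\section{Implementation without Transfers}\label{sec:main}

Fix an outcome $o\in X$, which will be worst for all types, and let $d=|X|-1$. We identify a lottery with the vector of probabilities it assigns to the other outcomes. Thus $\Delta=\{a\in\R^d_+:\one\cdot a\le1\}$ and $\delta_o=0$. We write $a\le b$ and $a\ll b$ for weak and strict inequality in every coordinate.

\begin{assumption}\label{ass}
(i) $V_\theta(0)=0$, and $a\ll b$ implies $V_\theta(a)<V_\theta(b)$. (ii) On $\Delta^\circ$, each $V_\theta$ is locally Lipschitz and has a nonzero gradient almost everywhere. (iii) Distinct types have distinct preferences.
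\end{assumption}

Assumption \ref{ass} is maintained throughout this section. By continuity, it implies that $V_\theta(a)\le V_\theta(b)$ whenever $a\le b$.

\subsection{Ruled and fragile preferences}

\begin{definition}\label{def:types}
Type $\theta$ is \emph{ruled} if $V_\theta$ is concave and, for each $a\in\Delta^\circ$, there is $z\in\R^d$ such that $V_\theta(a+sz)=V_\theta(a)+s$ for all $s$ near zero. Type $\theta$ is \emph{fragile} if there are lotteries $a\in\Delta^\circ$ arbitrarily close to $0$ such that its preference has no concave representation on any ball around $a$.
\end{definition}

The graph of a ruled utility contains a rising line segment through every interior point. Fragility is a local condition, and it does not require a dislike of mixing. Call $V$ \emph{homogeneous} if $V(ta)=tV(a)$ for all $t\in[0,1]$.

\begin{lemma}\label{lem:examples}
Let $V$ be continuous and satisfy Assumption \ref{ass}(i), and let $d\ge2$.
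\begin{enumerate}
\item If $V$ is concave or homogeneous, it satisfies Assumption \ref{ass}(ii).
\item If $V$ is homogeneous, it is ruled when it is concave and fragile otherwise.
\item $V$ is fragile if it is uniformly not quasi-concave, meaning that any two distinct indifferent lotteries better than $o$ have a strictly worse mixture.
\item The disappointment-averse utility of \citet{gul91} is fragile if its parameter $\beta$ is positive and its index $u$ satisfies $u(o)=0$ and is positive and nonconstant on $X\setminus\{o\}$.
\end{enumerate}
\end{lemma}

\subsection{The screening frontier}

For a ruled or fragile type, define the linear \emph{imitation value}
\[
\ell_\theta(a):=\begin{cases}\sum_x a(x)V_\theta(\delta_x)&\text{if $\theta$ is ruled,}\\ 0&\text{if $\theta$ is fragile.}\end{cases}
\]
When every type is of one of these kinds, let
\[
\B:=\{\lambda\in\Delta^\Theta: V_\theta(\lambda^\theta)\ge\ell_\theta(\lambda^\vartheta)\text{ for all }\theta\ne\vartheta\}.
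\]
Let $\B^\circ$ consist of the allocations in $(\Delta^\circ)^\Theta$ that satisfy all these inequalities strictly.

\begin{theorem}[Characterization without transfers]\label{thm:main}
If every type is ruled or fragile, then
\[
\B^\circ\ \subseteq\ \IMP^s\ \subseteq\ \IMP\ \subseteq\ \B\ =\ \cl\B^\circ .
\]
In particular, an allocation is virtually implementable if and only if it satisfies \eqref{eq:intro} for every ruled type $\theta$.
\end{theorem}

Theorem \ref{thm:main} restores the practical content of the revelation principle. There is one inequality for each ordered pair of types, and a type's imitation value depends only on its own preference. The supremum of a continuous objective over all dynamic mechanisms is its maximum over the convex set $\B$. When $V_\theta$ is linear, $\ell_\theta=V_\theta$, and the inequality is ordinary incentive compatibility.

The main step constructs, for each lottery, a mechanism that delivers it to its intended recipients and holds all the designated imitators to their imitation values.

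\begin{definition}[Guarded offer]
Let $A\subseteq\Theta$ consist of ruled and fragile types. An \emph{$A$-guarded offer} of $b$ is an allocation $\mu\in\cl\IMP^s$ such that $\mu^\theta=b$ for $\theta\notin A$, $\mu^\theta=0$ for fragile $\theta\in A$, and $V_\theta(\mu^\theta)\le\ell_\theta(b)$ for ruled $\theta\in A$.
\end{definition}

\begin{proposition}\label{prop:guard}
Suppose each type in $A\subsetneq\Theta$ is either fragile, or ruled with a nonlinear utility. Then every $b\in\Delta^\circ$ has an $A$-guarded offer. The types outside $A$ need only satisfy Assumption \ref{ass}.
\end{proposition}

\subsection{Which types earn rents?}

Proposition \ref{prop:guard} also has implications outside the domain of Theorem \ref{thm:main}. Call $\theta$ \emph{excludable} if, for every $b\in\Delta$, it is virtually implementable to give $o$ to $\theta$ and $b$ to all other types.

\begin{corollary}\label{cor:exclude}
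A fragile type is excludable, whatever the other types are. In contrast, suppose $V_\theta>0$ on $\Delta\setminus\{0\}$ and the preference of $\theta$ has a continuous concave representation on a neighborhood of $0$ in $\Delta$. Then any virtually implementable allocation that gives $o$ to $\theta$ gives $o$ to every type.
\end{corollary}

For smooth preferences the two cases are nearly exhaustive. Suppose $V_\theta$ is positive off $0$ and is $C^2$ near $0$, with a nonzero gradient there. Consider its Hessian at $0$ on the hyperplane orthogonal to that gradient. If this form has a positive eigenvalue, quasi-concavity fails around every nearby interior lottery, and the type is excludable. If the form is negative definite, then $-e^{-kV_\theta}$ is concave near $0$ for large $k$, and the type is not excludable.

\section{Implementation with Transfers}\label{sec:money}

Now let an outcome consist of an alternative from a finite set $Y$ and an unrestricted monetary transfer to the agent. Mechanisms remain finite trees. We summarize a lottery by its marginal $q\in\Delta(Y)$ and its expected transfer $m$, so an allocation is a profile $(q^\theta,m^\theta)_\theta$. Type $\theta$ has utility
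\[
V_\theta(q,m)=v_\theta(q)+m .
\]
We assume only that each $v_\theta$ is Lipschitz and that $v_\theta-v_\vartheta$ is nonconstant for $\theta\neq\vartheta$. No worst alternative or monotonicity is needed.

Let $\Theta_c$ be the set of types with concave $v_\theta$. For these types, put $\hat v_\theta(q):=\sum_yq(y)v_\theta(\delta_y)$. Let $\B_T$ be the set of allocations with
\[
v_\theta(q^\theta)+m^\theta\ \ge\ \hat v_\theta(q^\vartheta)+m^\vartheta\qquad\text{for all }\theta\in\Theta_c\text{ and }\vartheta\ne\theta .
\]
Let $\B_T^\circ$ be the subset on which these inequalities are strict and every $q^\theta$ has full support.

\begin{theorem}[Characterization with transfers]\label{thm:money}
For every such profile $(v_\theta)_{\theta\in\Theta}$,
\[
\B_T^\circ\ \subseteq\ \IMP^s\ \subseteq\ \IMP\ \subseteq\ \B_T\ =\ \cl\B_T^\circ .
\]
\end{theorem}

A failure of concavity anywhere in $\Delta(Y)$, however small, removes all of a type's incentive constraints. The construction uses large payments, and the agent cannot leave once the mechanism has started.

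\begin{corollary}[Cyclical monotonicity]\label{cor:rochet}
A profile $(q^\theta)_\theta$ is virtually implementable with some transfers if and only if
\[
\sum_{j=1}^k\big[v_{\theta_j}(q^{\theta_j})-\hat v_{\theta_j}(q^{\theta_{j+1}})\big]\ge0
\]
for every cycle $\theta_1,\dots,\theta_k,\theta_{k+1}=\theta_1$ in $\Theta_c$.
\end{corollary}

When every $v_\theta$ is affine, this is the condition of \citet{rochet87}.

\section{Applications}\label{sec:app}

Section \ref{sec:amb} computes rents under ambiguity, Section \ref{sec:rounds} concerns the length of mechanisms, and Section \ref{sec:many} allows several agents.

\subsection{Ambiguity and constraint preferences}\label{sec:amb}

Let $S$ and $Z$ be finite sets of states and consequences, and let outcomes be acts: $X=Z^S$. The state is realized after the mechanism ends. Each type has a nonconstant index $u_\theta:Z\to\R_+$ that vanishes at a common worst consequence, and $o$ is the corresponding constant act. Utility is $V_\theta(a)=I_\theta\big(\sum_xa(x)\,u_\theta\circ x\big)$, where $I_\theta:\R^S\to\R$ is monotone, $I_\theta(0)=0$, and $I_\theta(\xi+c\one)=I_\theta(\xi)+c$. Distinct types have distinct preferences.

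The type is \emph{variational} if $I_\theta$ is concave \citep{mmr06}. It is \emph{invariant biseparable} if $I_\theta$ is positively homogeneous \citep{gmm04}, as in the Choquet and $\alpha$-maxmin models. It is \emph{maxmin} if both hold \citep{gs89}. For a variational type, the screening wedge is $\Gamma_\theta(a)=V_\theta(a)-\sum_xa(x)V_\theta(\delta_x)$.

\begin{corollary}\label{cor:amb}
Suppose every type is variational or invariant biseparable. Then $\lambda$ is virtually implementable if and only if
$V_\theta(\lambda^\theta)\ge V_\theta(\lambda^\vartheta)-\Gamma_\theta(\lambda^\vartheta)$
for every variational type $\theta$ and every $\vartheta$. An invariant biseparable type is excludable if and only if it is not maxmin.
\end{corollary}

Thus the designer captures the whole wedge for all pairs of types simultaneously, for every shape of the belief sets. This includes all the Bregman balls of \citet{mud26}.

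The frontier has a particularly simple form for the preferences of \citet{hs01}. Let each type $\theta$ be maxmin with belief set $\{q\in\Delta(S):\KL(q\Vert p_\theta)\le\eta_\theta\}$, where $p_\theta$ has full support. Utility depends on a lottery only through its statewise marginals $h:S\to\Delta(Z)$, so we write $V_\theta(h)$. Call $(h^\theta)_\theta$ \emph{attainable} if it is the profile of statewise marginals of a virtually implementable allocation. Define
\[
r_\theta(h):=\sum_sp_\theta(s)h(s),\qquad
\Phi_\theta(r):=\min\{\E_{r'}[u_\theta]:r'\in\Delta(Z),\ \KL(r'\Vert r)\le\eta_\theta\}.
\]

\begin{proposition}[Entropy frontier]\label{prop:entropy}
Every attainable profile satisfies
\begin{equation}\label{eq:entropy}
V_\theta(h^\theta)\ge\Phi_\theta\big(r_\theta(h^\vartheta)\big)\qquad\text{for all }\theta\ne\vartheta .
\end{equation}
Conversely, for each $\varepsilon>0$ there is $\rho>0$, depending only on $\varepsilon$ and $(u_\theta,\eta_\theta)_\theta$, with the following property. If $p_\theta(s)\le\rho$ for all $\theta$ and $s$, then every profile that satisfies \eqref{eq:entropy} with slack $\varepsilon$ is attainable.
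\end{proposition}

On the left of \eqref{eq:entropy}, the entropy budget distorts only the state. On the right, it also distorts the designer's randomization. For example, suppose all types want the same prize, and type $\theta$ is to win it with a state-independent probability $\pi_\theta\in(0,1)$. A static mechanism must make these probabilities equal. Condition \eqref{eq:entropy} only requires the binary relative entropy $\KL(\pi_\theta\Vert\max_\vartheta\pi_\vartheta)$ to be at most $\eta_\theta$, and strict inequalities suffice on a fine enough state space. A type's radius therefore measures how far the designer can discriminate against it.

\subsection{The number of rounds}\label{sec:rounds}

\begin{obs}\label{obs:rounds}
There is an environment with two states, three acts, two EU types, and one entropy type in which $\IMP\ne\B$. In that environment, no bound on the depth of the tree allows all of $\B^\circ$ to be implemented.
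\end{obs}

Hence the closure in Theorem \ref{thm:main} cannot be dropped. The exact attainment of the frontier in the two-type example does not extend to three types.

\subsection{Several agents}\label{sec:many}

Let agents $i=1,\dots,n$ have finite type sets $\Theta_i$, and let types be independent with full-support distributions. Each type has a utility over lotteries on a common finite set $X$ and treats the other agents' types as objective risk. A mechanism is a finite extensive form with perfect recall. An equilibrium is a profile of pure strategies in which each type chooses optimally, given its own later choices, at every information set that the others' strategies allow it to reach. Beliefs at those sets follow Bayes' rule. A rule $Q:\prod_i\Theta_i\to\Delta$ is implementable if it is the outcome of an equilibrium of some mechanism. Its interim allocation for $i$ is $Q_i=(\E[Q\mid\theta_i])_{\theta_i\in\Theta_i}$.

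\begin{proposition}\label{prop:many}
A rule $Q$ is implementable if and only if each $Q_i$ is implementable in agent $i$'s single-agent problem. Suppose also that each agent satisfies the hypotheses of Theorem \ref{thm:main}, possibly with a different worst outcome, and let $\B_i$ be the corresponding set. Then $Q$ is a limit of implementable rules if and only if $Q_i\in\B_i$ for all $i$.
\end{proposition}

\section{Conclusion}\label{sec:conclusion}

The failure of the revelation principle does not make screening intractable. For the main ambiguity models, and for all Lipschitz quasi-linear preferences, the closure of the implementable set is described by pairwise inequalities whose right sides are linear.

The results have limits. Type sets are finite, and the agent cannot commit to private randomization. Without transfers, we do not determine the whole frontier when some type is neither ruled nor fragile, as with a strictly concave utility. Corollary \ref{cor:exclude} addresses only whether such a type earns a rent. Finally, the proofs give no rate at which the frontier is approached as the number of rounds grows.

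\appendix
\section{Appendix: Proofs}\label{app:proofs}

We use four facts from \citet{rock70}.
\begin{itemize}
\item[(R1)] A convex set and its closure have the same relative interior (Theorem 6.3).
\item[(R2)] If a closed convex set contains a half-line, it contains the half-line in the same direction from each of its points (Theorem 8.3).
\item[(R3)] A finite, lower semicontinuous convex function on a simplex is continuous (Theorem 10.2).
\item[(R4)] A full-dimensional closed convex set is the intersection of its supporting half-spaces at those points where the supporting hyperplane is unique (Theorem 18.8).
\end{itemize}

\subsection{Proof from Section \ref{sec:framework}}

\begin{proof}[Proof of Lemma \ref{lem:bound}]
We argue backward through the tree. At a terminal node the inequality is an equality. It is preserved at chance nodes, because its left side is concave and its right side is affine. At a decision node, let $\mu$ be the allocation generated by the successor that $\vartheta$ picks. Then $\lambda^\vartheta=\mu^\vartheta$ and $V_\theta(\lambda^\theta)\ge V_\theta(\mu^\theta)$, so the inequality for $\mu$ implies the one for $\lambda$.
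\end{proof}

\subsection{Proofs from Section \ref{sec:main}}

\begin{proof}[Proof of Lemma \ref{lem:examples}]
For part 1, a concave $V$ is locally Lipschitz on $\Delta^\circ$. Its gradient cannot vanish, since it has no interior maximum. Extend a homogeneous $V$ to $\R^d_+$ by homogeneity. On a compact subset of $\Delta^\circ$ we have $a'\le(1+c\|a'-a\|)a$ for some constant $c$. Hence $V(a')\le(1+c\|a'-a\|)V(a)$, which gives the Lipschitz property. Where the gradient exists, $\nabla V(a)\cdot a=V(a)>0$.

For part 2, if $V$ is concave, take $z=a/V(a)$. Suppose next that $V$ is not fragile. It is then quasi-concave on a ball around every interior lottery near $0$ and, by scaling, around every $a_0\in\Delta^\circ$. For $a,a'$ near $a_0$, the points $aV(a_0)/V(a)$ and $a'V(a_0)/V(a')$ lie in this ball and have value $V(a_0)$. The lottery $\alpha a+(1-\alpha)a'$ is a mixture of these two points multiplied by $[\alpha V(a)+(1-\alpha)V(a')]/V(a_0)$. Its value is therefore at least $\alpha V(a)+(1-\alpha)V(a')$. So $V$ is locally concave on $\Delta^\circ$, hence concave on $\Delta$.

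For part 3, every ball in $\Delta^\circ$ contains two distinct indifferent lotteries because $d\ge2$. Thus $V$ is quasi-concave on no such ball.

For part 4, only $o$ is disappointing near $0$. There $V(a)=u\cdot a/g(a)$, where $g(a)=1+\beta(1-\one\cdot a)$. The level set $\{V=w\}$ is flat, and on it $\nabla V(a)=(u+\beta w\one)/g(a)$. Suppose $U=\varphi\circ V$ is a concave representation on a ball in this region. Choose a point at which $U$ is differentiable, and let $w$ be the value of $V$ there. Then $\varphi'(w)$ exists and is nonzero. Since $U$ is constant on the flat level set, its tangent plane at that point touches it along the whole level set in the ball. Hence $\nabla U=\varphi'(w)\nabla V$ is constant on that set, and so is $g$. This forces $u+\beta w\one$ to be parallel to $\one$, a contradiction.
\end{proof}

Write $K:=\cl\IMP^s$. This set is compact and convex, and it contains the constant allocations. A \emph{menu} is a finite list $\mu_1,\dots,\mu_k$ of allocations. A \emph{choice} from it gives each type $\theta$ one of its best lotteries among $\mu_1^\theta,\dots,\mu_k^\theta$. The choice is \emph{strict} if each type has a unique best index.

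\begin{lemma}\label{lem:K}
For every menu of elements of $K$, some choice from it belongs to $K$. Moreover, $K$ has nonempty interior in $(\R^d)^\Theta$.
\end{lemma}

\begin{proof}
Approximate each $\mu_j$ by some $\nu_j\in\IMP^s$. Replace $\nu_j$ by $(1-\varepsilon)\nu_j+\varepsilon s_j\bar c\in\IMP^s$, where $c\in\Delta^\circ$ and $s_j\in(0,1)$. Every type's value is strictly increasing in $s_j$, so the $s_j$ can be chosen one at a time to remove all ties. The choice from the perturbed menu belongs to $\IMP^s$. Let the perturbations vanish along a subsequence on which each type's chosen index is constant. The limit is a choice from the original menu and lies in $K$.

Since $0\in K$, it remains to show that the linear span $L$ of $K$ is the whole space. Fix $\theta\ne\vartheta$. After possibly exchanging their names, there are $a,b$ with $V_\theta(a)\ge V_\theta(b)$ and $V_\vartheta(a)<V_\vartheta(b)$. We may take the first inequality to be strict. Indeed, if it is an equality, the nonempty open set $\{c\in\Delta^\circ:V_\vartheta(a)<V_\vartheta(c)<V_\vartheta(b)\}$ contains some $c$ with $V_\theta(c)\ne V_\theta(a)$, and one of the pairs $(a,c)$ and $(c,b)$ will do. After a small perturbation, no type is indifferent between $a$ and $b$.

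Let $E$ be the set of types that prefer $a$, and let the map $\pi_E$ set the coordinates of all other types to zero. For $\mu\in K$ and small $\varepsilon>0$, the menu consisting of $(1-\varepsilon)\bar a+\varepsilon\mu$ and $\bar b$ yields
\[
\pi_E\big((1-\varepsilon)\bar a+\varepsilon\mu\big)+\pi_{\Theta\setminus E}\,\bar b\in K .
\]
Subtracting the same expression for $\mu=0$ gives $\pi_E\mu\in L$. Thus $L$ is invariant under $\pi_E$, and hence under $\pi_{\Theta\setminus E}$. Such sets $E$ separate every pair of types. By composing these maps, we see that $L$ is invariant under each $\pi_{\{\theta\}}$. Applying these projections to the constant allocations gives $L=(\R^d)^\Theta$.
\end{proof}

\begin{lemma}\label{lem:seed}
If type $\kappa$ is not EU, there is $\nu\in K$ with $\nu^\kappa\ll\nu^\theta$ for all $\theta\ne\kappa$.
\end{lemma}

\begin{proof}
\emph{Step 1: tangent cones.} Suppose a convex set $Q$ of profiles is closed under strict choices for certain utilities. Let $\mu\in Q$, and suppose the utility of each $\theta$ is differentiable at $\mu^\theta$ with gradient $u_\theta$. Then the tangent cone $\cl\big(\R_+(Q-\mu)\big)$ is closed under strict choices for the linear utilities $u_\theta$. To see this, approximate the options by directions $h_j$ such that $\mu+\varepsilon h_j\in Q$ for small $\varepsilon$. For a close approximation and small $\varepsilon$, each type has the same unique best index in the menu $(\mu+\varepsilon h_j)_j$. The resulting choice lies in $Q$. Subtract $\mu$, divide by $\varepsilon$, and let the approximation error vanish.

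Let $C$ be the tangent cone of $K$ at $\bar b$, where $b\in\Delta^\circ$. It does not depend on $b$. Indeed, for $b'\in\Delta^\circ$ we can write $b=\varepsilon b'+(1-\varepsilon)c$ with $c\in\Delta$ and $\varepsilon>0$, and then $K-\bar b\supseteq\varepsilon(K-\bar b')$. The cone $C$ contains $(z,\dots,z)$ for every $z\in\R^d$, and it is full-dimensional by Lemma \ref{lem:K}.

Let $\Omega\subseteq\Delta^\circ$ be the full-measure set on which every $V_\theta$ is differentiable with nonzero gradient. By (R4), $C$ is the intersection of a possibly empty family of half-spaces, each of which is a tangent cone of $C$. Fix one of them,
\[
H=\Big\{h:\sum_\theta f_\theta\cdot h^\theta\ge0\Big\},\qquad f\ne0,\quad\sum_\theta f_\theta=0 .
\]
Applying the first paragraph twice shows that, for every $b\in\Omega$, the set $H$ is closed under strict choices for the linear utilities $u_\theta=\nabla V_\theta(b)$.

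\emph{Step 2: for each $b\in\Omega$, at most one type has $f_\theta\notin\R_+u_\theta$.} Suppose two types do. For each such type $i$, separation gives $z_i$ with $u_i\cdot z_i<0<f_i\cdot z_i$. Take any profile $h$. For each $\theta$, form an option that assigns $h^\theta$ to $\theta$ and $h^\vartheta-u_\vartheta$ to each $\vartheta\ne\theta$. Choose one of the two types with $i\neq\theta$, and add to coordinate $i$ a multiple of $z_i$ large enough that the option lies in $H$. Every type strictly prefers its own option, so $h\in H$. Since $h$ was arbitrary, this contradicts $f\neq0$.

\emph{Step 3.} Some $f_{\theta^*}$ has a negative coordinate, because $f\ne0$ and $\sum_\theta f_\theta=0$. Gradients are nonnegative, so $\theta^*$ is the exceptional type of Step 2 for every $b\in\Omega$. If $\kappa=\theta^*$, then $f_\kappa=-\sum_{\theta\ne\kappa}f_\theta\le0$.

If $\kappa\ne\theta^*$, we claim that $f_\kappa=0$. Otherwise $\nabla V_\kappa$ is a positive multiple of $f_\kappa$ almost everywhere. Being locally Lipschitz, $V_\kappa$ is then constant on each slice of $\Delta^\circ$ orthogonal to $f_\kappa$. By monotonicity and continuity, $a\mapsto f_\kappa\cdot a$ represents its preference, contrary to hypothesis.

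In both cases, $H$ contains the profile with $h^\kappa=-\one$ and $h^\theta=0$ for $\theta\ne\kappa$. Hence this profile lies in $C$. Take a nearby direction $h'$ and $\varepsilon>0$ with $\nu=\bar b+\varepsilon h'\in K$.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $\theta$ be ruled, let $G:\Delta^\circ\to\R$ be continuous, and suppose $0<G(b_0)<V_\theta(b_0)$. Then there are a ball $O$ around $b_0$, an open interval $J\supseteq G(O)$, and an affine map $\gamma:J\to\Delta^\circ$ such that $V_\theta(\gamma(w))=w$ and $\gamma(w)\ll b$ for all $w\in J$ and $b\in O$.
\end{lemma}

\begin{proof}
Choose $t\in(0,1)$ with $V_\theta(tb_0)=G(b_0)$, and let $z$ be the direction at $tb_0$ given by Definition \ref{def:types}. Set $\gamma(w)=tb_0+(w-G(b_0))z$, and take $J$ and then $O$ small.
\end{proof}

\begin{lemma}\label{lem:one}
Let $\kappa$ be ruled or fragile, and write $V=V_\kappa$. Suppose $M$ assigns a nonempty compact set $M(b)\subseteq\Delta$ to each $b\in\Delta^\circ$, and:
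\begin{itemize}
\item[(M1)] $M(b)$ contains some $a\ll b$;
\item[(M2)] if $a\in M(b)$, $0\ll a'\ll b$, and $V(a')>V(a)$, then $a'\in M(b)$;
\item[(M3)] around each point of $\Delta^\circ$ there is a ball over which the graph of $M$ is convex.
\end{itemize}
Then $F(b):=\min_{a\in M(b)}V(a)\le\ell_\kappa(b)$ for all $b\in\Delta^\circ$.
\end{lemma}

\begin{proof}
By (M3), each $M(b)$ is convex, and each function $b\mapsto\max_{a\in M(b)}z\cdot a$ is locally concave, hence concave on $\Delta^\circ$. So the whole graph of $M$ is convex. For $\|z\|\le1$ these functions are uniformly bounded, and therefore locally Lipschitz uniformly in $z$. Thus $M$ is continuous in the Hausdorff metric, and $F$ is continuous. By (M1), $0\le F<V$ on $\Delta^\circ$. Moreover,
\begin{equation}\label{eq:section}
\text{for }0\ll a\ll b:\qquad a\in M(b)\iff V(a)\ge F(b).
\end{equation}
Here the implication from right to left follows by applying (M2) to $(1+\varepsilon)a$ and letting $\varepsilon\downarrow0$.

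\emph{Ruled type.} If $F(b_0)>0$, apply Lemma \ref{lem:flat} with $G=F$. By \eqref{eq:section}, $\gamma(F(b))\in M(b)$ for $b\in O$. For $b,b'\in O$ and $\alpha\in[0,1]$, convexity of the graph gives
\[
\gamma\big(\alpha F(b)+(1-\alpha)F(b')\big)\in M\big(\alpha b+(1-\alpha)b'\big).
\]
This lottery has value $\alpha F(b)+(1-\alpha)F(b')$, so $F$ is convex on $O$.

It follows that $F$ is convex on $\Delta^\circ$. Otherwise $F$ exceeds its chord on some segment. Consider the first point of that segment at which the excess is largest. There $F>0$, so the excess is convex nearby. A convex function with an interior maximum is constant, which contradicts the choice of the first such point.

Now $b=\sum_{x\in X}b(x)\big[(1-\varepsilon)\delta_x+\varepsilon b\big]$. Convexity of $F$ and the inequality $F\le V$ give
\[
F(b)\le\sum_{x\in X}b(x)V\big((1-\varepsilon)\delta_x+\varepsilon b\big),
\]
and the right side tends to $\ell_\kappa(b)$ as $\varepsilon\downarrow0$.

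\emph{Fragile type.} Suppose $F(b_1)>0$. Choose $a_0$ with $0\ll a_0\ll b_1$ and $V(a_0)<F(b_1)$, around which there is no concave representation. Since $F(a_0)<V(a_0)$, there is $b_0\neq a_0$ on the segment from $a_0$ to $b_1$ with $F(b_0)<V(a_0)$. Put $b_s=(1-s)b_0+sb_1$ and $f(s)=F(b_s)$ for $s\in[0,1]$.

Every $a$ in a small ball around $a_0$ satisfies $0\ll a\ll b_s$ for all $s$, as well as $f(0)<V(a)<f(1)$. On this ball, \eqref{eq:section} gives
\[
U(a):=\max\{s:a\in M(b_s)\}=\varphi(V(a)),\qquad\varphi(w):=\max\{s:f(s)\le w\}.
\]
Continuity of $f$ implies $f(\varphi(w))=w$ for $w\in(f(0),f(1))$, so $\varphi$ is strictly increasing there. The function $U$ is concave because the graph of $M$ is convex. This contradicts the choice of $a_0$. Hence $F=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:guard}]
We first record two facts about any $\theta\in A$.

First, $\ell_\theta<V_\theta$ on $\Delta^\circ$. This is clear for a fragile type. For a ruled type, $V_\theta-\ell_\theta$ is concave, nonnegative, and not identically zero, so it is positive in the interior.

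Second, $\theta$ is not EU. This is again clear for a fragile type. If a ruled utility has the form $\varphi(u\cdot a)$, Definition \ref{def:types} makes $\varphi$ locally affine, and then $V_\theta$ is linear.

We argue by induction on $|A|$. For $A=\varnothing$, use $\bar b$. Now assume the claim for all proper subsets of $A$. Fix $\kappa\in A$ and $\delta\in(0,1)$, and put $A'=A\setminus\{\kappa\}$. For ruled $\theta\in A'$, define
\[
G_\theta:=(1-\delta)\ell_\theta+\delta V_\theta .
\]
This function is concave, and $\ell_\theta<G_\theta<V_\theta$ on $\Delta^\circ$. Call $\mu\in K$ \emph{admissible at} $b\in\Delta^\circ$ if
\begin{itemize}
\item[(a)] $b\le\mu^\theta\le b+\delta\one$ for $\theta\notin A$;
\item[(b)] $\mu^\theta\le\delta\one$ for fragile $\theta\in A'$;
\item[(c)] $V_\theta(\mu^\theta)\le G_\theta(b)$ for ruled $\theta\in A'$.
\end{itemize}
Let $M(b)=\{\mu^\kappa:\mu\text{ is admissible at }b\}$. This set is compact. It is nonempty because an $A'$-guarded offer of $b$ is admissible. We verify the hypotheses of Lemma \ref{lem:one}.

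\emph{Step 1: (M1).} Take $\nu$ from Lemma \ref{lem:seed}, and let $c$ be the coordinatewise minimum of $\nu^\theta$ over $\theta\ne\kappa$. Then $\nu^\kappa\ll c$. For small $\varepsilon\in(0,\delta)$, the lottery $b'=(b-\varepsilon c)/(1-\varepsilon)$ lies in $\Delta^\circ$. Mix an $A'$-guarded offer of $b'$ with $\nu$, putting weight $\varepsilon$ on $\nu$.

Each $\theta\notin A'$ receives $b+\varepsilon(\nu^\theta-c)$. So (a) holds, and $\kappa$ receives a lottery $a\ll b$. A fragile $\theta\in A'$ receives $\varepsilon\nu^\theta$, so (b) holds. By uniform continuity, a ruled $\theta\in A'$ has value at most $\ell_\theta(b)+o(1)$ as $\varepsilon\downarrow0$. So (c) holds for small $\varepsilon$.

\emph{Step 2: (M2).} Let $\mu$ be admissible at $b$, and let $0\ll a'\ll b$ with $V_\kappa(a')>V_\kappa(\mu^\kappa)$. Apply Lemma \ref{lem:K} to the menu consisting of $\mu$ and an $A'$-guarded offer of $a'$. Types outside $A$ keep $\mu^\theta\ge b\gg a'$, and $\kappa$ takes $a'$. A fragile $\theta\in A'$ receives $\mu^\theta$ or $0$. A ruled $\theta\in A'$ has value at most $\max\{G_\theta(b),\ell_\theta(a')\}=G_\theta(b)$. The resulting allocation is admissible at $b$, so $a'\in M(b)$.

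\emph{Step 3: (M3).} Fix $b_0\in\Delta^\circ$. For each ruled $\theta\in A'$, apply Lemma \ref{lem:flat} to $G_\theta$. This gives maps $\gamma_\theta$ and a common ball $O$ around $b_0$. We claim that, for $b\in O$, any $\mu$ admissible at $b$ can be replaced by an allocation $\tilde\mu$ that is admissible at $b$ and satisfies
\begin{equation}\label{eq:normal}
\tilde\mu^\kappa=\mu^\kappa,\qquad\tilde\mu^\theta=\gamma_\theta(G_\theta(b))\quad\text{for ruled }\theta\in A'.
\end{equation}

To prove the claim, take a small $\varepsilon>0$. Choose $\varepsilon'\in(0,\varepsilon)$ so small that $\mu'=(1-\varepsilon')\mu+\varepsilon'\bar b$ gives each ruled $\theta\in A'$ a value below $G_\theta(b)+\varepsilon$. We have
\begin{equation}\label{eq:stay}
V_\kappa(\mu'^\kappa)>\ell_\kappa(b).
\end{equation}
If $\kappa$ is fragile, this holds because $\mu'^\kappa\gg0$. If $\kappa$ is ruled, pick $\vartheta\notin A$. Lemma \ref{lem:bound} extends to $K$ by continuity and gives $V_\kappa(\mu^\kappa)\ge\ell_\kappa(\mu^\vartheta)\ge\ell_\kappa(b)$. Then \eqref{eq:stay} follows from concavity and $V_\kappa(b)>\ell_\kappa(b)$.

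Form a menu consisting of $\mu'$ and, for each ruled $\theta\in A'$, an $(A\setminus\{\theta\})$-guarded offer of $\gamma_\theta(G_\theta(b)+\varepsilon)\ll b$. These offers exist by the induction hypothesis. In the offer meant for $\theta$, every other $\vartheta\in A$ has value at most $\ell_\vartheta(b)$. Consequently:
\begin{itemize}
\item each ruled $\theta\in A'$ takes its own offer;
\item $\kappa$ takes $\mu'$, by \eqref{eq:stay};
\item types outside $A$ take $\mu'$, since it gives them at least $b$;
\item each fragile $\theta\in A'$ receives $\mu'^\theta$ or $0$.
\end{itemize}
Apply Lemma \ref{lem:K}, and let $\varepsilon\downarrow0$ along a convergent subsequence. The limit is the required $\tilde\mu$.

Now take $b,b'\in O$, with allocations that are admissible at these points and satisfy \eqref{eq:normal}. Their $\alpha$-mixture lies in $K$ and satisfies (a) and (b) at $\alpha b+(1-\alpha)b'$. Because $\gamma_\theta$ is affine, the mixture gives a ruled $\theta\in A'$ the value
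\[
\alpha G_\theta(b)+(1-\alpha)G_\theta(b')\le G_\theta\big(\alpha b+(1-\alpha)b'\big).
\]
So (c) holds as well, which proves (M3).

\emph{Step 4.} Fix $b$, and let $t^*\in[0,1)$ solve $V_\kappa(t^*b)=\ell_\kappa(b)$. Note that $t^*=0$ if $\kappa$ is fragile. By Lemma \ref{lem:one} and (M2), $tb\in M(b)$ for all $t\in(t^*,1)$, and hence $t^*b\in M(b)$. Thus, for every $\delta$, some allocation admissible at $b$ gives $t^*b$ to $\kappa$. Since $K$ is compact, these allocations have a limit point as $\delta\downarrow0$. By (a)--(c), it is an $A$-guarded offer of $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:bound} and $V_\theta\ge0$ give $\IMP\subseteq\B$.

Let $N$ be the set of types with nonlinear utility, and let $\lambda\in\B^\circ$. For each $\theta$, take an $(N\setminus\{\theta\})$-guarded offer of $\lambda^\theta$. In this offer, every $\vartheta\ne\theta$ has value at most $\ell_\vartheta(\lambda^\theta)<V_\vartheta(\lambda^\vartheta)$; for $\vartheta\notin N$, this uses $V_\vartheta=\ell_\vartheta$. So $\lambda$ is the strict choice from the menu of these offers, and $\lambda\in K$. Since $\B^\circ$ is open and $\IMP^s$ is convex, (R1) gives $\B^\circ\subseteq\IMP^s$.

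Next we show that $\B^\circ$ is nonempty. For a linear type, write $V_\theta(a)=u_\theta\cdot a$ and put $z_\theta=u_\theta/\|u_\theta\|_2$. For $\theta\in N$, put $z_\theta=0$. Fix $b\in\Delta^\circ$ and consider $\lambda^\theta=b+\varepsilon z_\theta$. The inequalities of the linear types are strict because their unit vectors are distinct. Those of the types in $N$ are strict for small $\varepsilon$ because $V_\theta(b)>\ell_\theta(b)$.

Finally, any mixture of a point of $\B$ and a point of $\B^\circ$, with positive weight on the latter, belongs to $\B^\circ$. This follows from concavity for ruled types and from full support for fragile types. Since $\B$ is closed, $\B=\cl\B^\circ$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exclude}]
For the first claim, apply Proposition \ref{prop:guard} with $A=\{\theta\}$ and take limits in $b$.

For the second, let $W$ be a continuous concave representation on a small, convex, relatively open neighborhood $O$ of $0$, with $W(0)=0$. Choose $a_1\in O\setminus\{0\}$ with $V_\theta(a_1)<\min_{\Delta\setminus O}V_\theta$. Let $U=\min\{W,W(a_1)\}$ on $O$, and let $U=W(a_1)$ elsewhere. This is a nondecreasing function of $V_\theta$. It is continuous and concave on $O$, and it is constant on $\{V_\theta>V_\theta(a_1)\}$. These two relatively open sets cover $\Delta$, so $U$ is continuous and concave. Since $U(0)=0$ and $U(\delta_x)>0$ for $x\ne o$, the claim follows from Lemma \ref{lem:bound} and continuity.
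\end{proof}

\subsection{Proofs from Section \ref{sec:money}}

\begin{proof}[Proof of Theorem \ref{thm:money}]
Each mechanism has finitely many outcomes, so Lemma \ref{lem:bound} gives $\IMP\subseteq\B_T$. Write $K=\cl\IMP^s$, which is now a closed convex subset of $(\Delta(Y)\times\R)^\Theta$.

\emph{Step 1: an auxiliary environment.} Let $L$ be a Lipschitz constant for all $v_\theta$ in the $\ell^1$ norm. Fix a full-support $q^*$ and numbers $R,T>0$ with $R+T>2L$. Let $\Pi$ be the simplex with apex $o=(q^*,-T)$ and base vertices $(\delta_y,R)$ for $y\in Y$. Treat these vertices as outcomes, with utilities $V_\theta-V_\theta(o)$. A mechanism in this environment becomes a mechanism in the original one once each label $o$ is replaced by a chance node.

Moving weight $s$ from the apex to a base vertex raises each utility by at least $s(R+T-2L)$. So parts (i) and (ii) of Assumption \ref{ass} hold. For part (iii), suppose $V_\theta=\varphi\circ V_\vartheta$ on $\Pi$. Varying $m$ in the interior shows that $\varphi$ has slope one. Then $v_\theta-v_\vartheta$ is constant on the base, which we have excluded. Each type in $\Theta_c$ is ruled on $\Pi$, using the direction of money. Its normalized utility is linear only if $v_\theta$ is affine.

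\emph{Step 2: types that are not concave.} Let $\kappa\notin\Theta_c$. There is a full-support $q^*$ such that $v_\kappa$ is concave on no neighborhood of $q^*$. Use this $q^*$ in Step 1. The points $(q^*,m)$ with $-T<m<R$ are interior to $\Pi$ and approach $o$. A concave representation around such a point would make the set
\[
\{(q,m'):m'\ge v_\kappa(q^*)+m-v_\kappa(q)\}
\]
convex near that point, and hence make $v_\kappa$ concave near $q^*$. So $\kappa$ is fragile on $\Pi$.

By Proposition \ref{prop:guard}, $K$ contains the allocation that gives $(q^*,-T)$ to $\kappa$ and $(q^*,0)$ to everyone else. This holds for all large $T$. By (R2), lowering the transfer of $\kappa$ in any element of $K$ gives another element of $K$.

\emph{Step 3: implementation.} Let $\lambda=(q^\theta,m^\theta)_\theta\in\B_T^\circ$. Fix a full-support $q^*$ and a positive $R>\max_\theta m^\theta$. For large $T$, each $\lambda^\theta$ is interior to $\Pi$. Its weight on the apex is $\tau_\theta=(R-m^\theta)/(R+T)$, and its weight on $(\delta_y,R)$ is $q^\theta(y)-\tau_\theta q^*(y)$.

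Fix $\theta$, and take an offer of $\lambda^\theta$ guarded against the concave, nonaffine types other than $\theta$. Every $\vartheta\in\Theta_c\setminus\{\theta\}$, affine or not, has value at most
\[
\hat v_\vartheta(q^\theta)+m^\theta+\tau_\theta\big[v_\vartheta(q^*)-\hat v_\vartheta(q^*)\big]
\]
in this offer. For large $T$, this is below $V_\vartheta(\lambda^\vartheta)$. By Step 2, we can lower the transfer of each remaining type $\vartheta\ne\theta$ until its value is also below $V_\vartheta(\lambda^\vartheta)$. Then $\lambda$ is the strict choice from a menu of elements of $K$. Approximating the options by elements of $\IMP^s$ shows that $\lambda\in K$. As $\B_T^\circ$ is open in the affine hull of the allocation space, (R1) gives $\B_T^\circ\subseteq\IMP^s$.

\emph{Step 4: density.} The affine types have gradients with distinct directions, since their coefficients on money are equal and their utilities do not differ by a constant. Start from a constant allocation with full support, and move each affine type a small common distance along its own unit gradient. As in the proof of Theorem \ref{thm:main}, the result lies in $\B_T^\circ$. Mixing with it shows that $\B_T=\cl\B_T^\circ$.
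\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rochet}]
By Theorem \ref{thm:money}, we need transfers with $m^\vartheta-m^\theta\le v_\theta(q^\theta)-\hat v_\theta(q^\vartheta)$ for all $\theta\in\Theta_c$ and $\vartheta\ne\theta$. View the right side as the length of an edge from $\theta$ to $\vartheta$. Such a system is solvable if and only if no cycle has negative length. Only types in $\Theta_c$ have outgoing edges, and loops have nonnegative length by concavity.
\end{proof}

\subsection{Proofs from Section \ref{sec:app}}

\begin{proof}[Proof of Corollary \ref{cor:amb}]
If $a\ll b$, then $b$ gives strictly more utility in every state, so Assumption \ref{ass}(i) holds. Part (ii) follows from Lemma \ref{lem:examples}. A variational type is ruled, using the direction that moves probability from $o$ to a better constant act.

An invariant biseparable type has a homogeneous utility. The utility profiles of lotteries fill a cube in $\R^S$. By homogeneity and translation, $V_\theta$ is therefore concave if and only if $I_\theta$ is, that is, if and only if the type is maxmin. Otherwise the type is fragile by Lemma \ref{lem:examples}. Both claims now follow from Theorem \ref{thm:main} and Corollary \ref{cor:exclude}, since $\ell_\theta\neq0$ for a maxmin type.
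\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:entropy}]
For an act $x$, let $r=r_\theta(x)$ be its distribution under $p_\theta$. We claim that $V_\theta(\delta_x)=\Phi_\theta(r)$. By data processing, any belief in the ball induces a distribution $r'$ with $\KL(r'\Vert r)\le\eta_\theta$. Conversely, any such $r'$ is induced by the belief $q(s)=p_\theta(s)r'(x(s))/r(x(s))$, which satisfies $\KL(q\Vert p_\theta)=\KL(r'\Vert r)$.

Hence, if $\mathbf x$ is a random act drawn from a lottery $a$ with statewise marginals $h$, then
\[
\ell_\theta(a)=\E\big[\Phi_\theta(r_\theta(\mathbf x))\big],\qquad\E[r_\theta(\mathbf x)]=r_\theta(h).
\]
Relative entropy is jointly convex and lower semicontinuous, so $\Phi_\theta$ is convex and lower semicontinuous. By (R3), it is uniformly continuous on $\Delta(Z)$. Jensen's inequality and Corollary \ref{cor:amb} give \eqref{eq:entropy}.

For the converse, let $\lambda^\vartheta$ draw the consequences $\mathbf x(s)\sim h^\vartheta(s)$ independently across states. Then
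\[
\E\|r_\theta(\mathbf x)-r_\theta(h^\vartheta)\|_2^2\le\sum_sp_\theta(s)^2\le\rho .
\]
For small $\rho$, Chebyshev's inequality and uniform continuity give $\ell_\theta(\lambda^\vartheta)\le\Phi_\theta(r_\theta(h^\vartheta))+\varepsilon$. So $\lambda\in\B$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Observation \ref{obs:rounds}]
Let the three acts have utility profiles $(0,0)$, $(1,0)$, and $(0,1)$. Type $3$ has an entropy ball around $(\frac12,\frac12)$ with radius in $(0,\log2)$. Its probabilities of the first state form an interval $[q,1-q]$ with $0<q<\frac12$. Types $1$ and $2$ are EU, with belief vectors $p_1$ and $p_2$ lying strictly on opposite sides of this interval. Theorem \ref{thm:main} applies. For $b=(\frac13,\frac13)$ we have $V_3(2qb)=2q/3=\ell_3(b)$, so $\lambda_*=(b,b,2qb)\in\B$.

We claim that every $\lambda\in\IMP$ with $p_2\cdot\lambda^2=p_2\cdot\lambda^1$ has $\lambda^3=\lambda^1$. This is clear at terminal nodes. At a chance node, the equality passes to every successor because $p_2\cdot(\mu^2-\mu^1)\ge0$ for all $\mu\in\IMP$, and the claim follows by induction.

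At a decision node, let $\mu$ be the allocation at the successor that type $1$ picks. Then
\[
p_2\cdot\mu^1\le p_2\cdot\mu^2\le p_2\cdot\lambda^2=p_2\cdot\mu^1 .
\]
By induction $\mu^3=\mu^1=\lambda^1$, so $V_3(\lambda^3)\ge V_3(\lambda^1)$. Lemma \ref{lem:bound} gives $p_i\cdot\lambda^3\le p_i\cdot\lambda^1$ for $i=1,2$. If $\lambda^3\ne\lambda^1$, one of these inequalities is strict. Every belief of type $3$ is a strict mixture of $p_1$ and $p_2$, so this would give $V_3(\lambda^3)<V_3(\lambda^1)$. The claim follows, and $\lambda_*\notin\IMP$.

The allocations implementable with depth at most $k$ form a compact set. This follows by induction on $k$: chance nodes take convex hulls, and a decision node needs at most $|\Theta|$ options, whose optimality is a closed condition. This compact set omits $\lambda_*\in\cl\B^\circ$, so it cannot contain $\B^\circ$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:many}]
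Suppose $Q$ is implemented, and fix the strategies of all agents other than $i$. By perfect recall, the information sets that $i$ can reach form a single-agent mechanism. By independence, its chance probabilities do not depend on $i$'s type. The equilibrium plans of $i$ are consistent in this mechanism and yield $Q_i$.

Conversely, fix for each $i$ a tree and consistent plans that implement $Q_i$. Each agent first reports a type privately. The designer secretly draws $x$ from $Q$ at the reported profile. For each $i$, she then secretly draws a complete path in $i$'s tree, using the distribution generated by the reported type's plan conditional on the outcome $x$. This conditioning is possible because type distributions have full support.

Each agent now plays his own tree in private. Chance moves follow the drawn path as long as he stays on it. If he leaves it, later chance moves are drawn afresh with the probabilities of his tree. The outcome is $x$ if no agent leaves his path. Otherwise it is the terminal outcome reached by the lowest-indexed agent who left.

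Suppose the other agents report truthfully and follow their plans. Given any report by $i$, the outcome $x$ is distributed as the interim lottery of the reported type. So the path drawn for $i$ has its unconditional distribution under that type's plan. Whatever $i$ reports and does, he therefore faces the chance probabilities of his tree, and he receives the label of the terminal node he reaches. All reports lead to identical decision problems. Hence it is optimal to report truthfully and to follow the plan of his true type after any report. Bayes' rule applies at all his information sets, and the equilibrium implements $Q$.

For the last claim, necessity follows from Theorem \ref{thm:main}. For sufficiency, pick $\lambda_j\in\B_j^\circ$ for each agent $j$, and define
\[
Q^\varepsilon(\theta_1,\dots,\theta_n)=(1-\varepsilon)Q(\theta_1,\dots,\theta_n)+\frac\varepsilon n\sum_j\lambda_j^{\theta_j}.
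\]
The interim allocation $Q_i^\varepsilon$ is a mixture of $Q_i$, constant allocations, and $\lambda_i$, with positive weight on $\lambda_i$. It therefore lies in $\B_i^\circ$. So $Q^\varepsilon$ is implementable, and it converges to $Q$ as $\varepsilon\downarrow0$.
\end{proof}

\end{document}
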